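\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\duality}[1]{\left<{#1}\right>}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{H\"older spaces without the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

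\begin{abstract}
We construct a compact convex subset $K$ of $\ell_1$ such that, for every $0<\alpha<1$, both the Lipschitz free space over the snowflake $(K,d^\alpha)$ and the little H\"older space of order $\alpha$ on $K$ fail the approximation property. This answers a question going back to Kalton, and it gives free spaces which are separable duals with the Schur property but lack the approximation property. The same construction shows that every infinite-dimensional Banach space, Hilbert space included, has a compact subset whose free space fails the approximation property.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with a base point $0$. The real Lipschitz functions on $M$ that vanish at $0$, normed by their Lipschitz constant $\norm{\cdot}_L$, form a Banach space $\Lip_0(M)$. The point evaluations $\delta(x)$, $x\in M$, span a closed subspace $\Free(M)$ of $\Lip_0(M)^*$, called the \emph{Lipschitz free space} over $M$, and $\Free(M)^*=\Lip_0(M)$. For $0<\alpha<1$ we write $M^\alpha$ for the \emph{snowflake} $(M,d^\alpha)$. Thus $\Lip_0(M^\alpha)$ is the H\"older space of order $\alpha$. Its subspace $\lip_0(M^\alpha)$, consisting of the functions whose modulus of continuity is $o(t^\alpha)$, is the \emph{little H\"older space}. We refer to \cite{Weaver} for the basic theory.

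This paper is about the approximation property (AP) of these spaces. It is known that $\Free(M)$ has the AP when $M$ is doubling \cite{LP}, a Banach space with the bounded AP \cite{GK}, uniformly discrete \cite{Kalton04}, or countable and compact \cite{Dalet}. In the other direction, Godefroy and Ozawa \cite{GO} found a compact convex set whose free space fails the AP, and H\'ajek, Lancien and Perneck\'a \cite{HLP} found a Cantor set with the same feature. Both examples rest on the lifting theorem of Godefroy and Kalton \cite{GK}, which places a complemented copy of a prescribed Banach space in the free space by differentiating along lines.

Snowflakes behave very differently. If $K$ is compact, then $\Free(K^\alpha)$ is the dual of $\lip_0(K^\alpha)$ and has the Schur property. Moreover $\lip_0(K^\alpha)$ embeds into $c_0$, and it is isomorphic to $c_0$ for infinite $K\subset\R^n$, though not for all $K$; see \cite{Kalton04,Weaver}. The question whether these spaces always have the AP goes back to Kalton's paper \cite{Kalton04}. To our knowledge it has remained open, even for the larger class of free spaces with the Schur property, which by \cite{AGPP} are the free spaces over complete purely $1$-unrectifiable spaces (see also the survey \cite{Aliaga}). The closest result we know of is the recent construction \cite{OpenAI} of a uniformly discrete space whose free space fails the \emph{bounded} AP. That space is not compact, and its free space does have the AP.

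One step of our proof resembles the compact reduction principle of Aliaga, No\^us, Petitjean and Proch\'azka \cite[Theorem 2.3]{ANPP}. They multiply a weakly precompact family in $\Free(M)$ by infinitely many cut-off functions, and so push it into the free space over a compact subset. The common feature is that this is done by a single \emph{linear} map. Failure of the AP is witnessed by a system of linear relations together with a nonzero trace, and linear relations survive such a map. We use a similar map for the directional derivatives of a Gaussian measure. We choose the cut-offs by hand, because we need the compact set to be very thin in a prescribed family of directions. On such a set, linear functionals have small H\"older norm, and this compensates for the cost of snowflaking.

The outcome is a compact convex set $K\subset\ell_1$ such that $\Free(K^\alpha)$, $\lip_0(K^\alpha)$ and $\Lip_0(K^\alpha)$ fail the AP for every $0<\alpha<1$. We also show that every infinite-dimensional Banach space contains a compact purely $1$-unrectifiable set whose free space fails the AP, and that there is a subspace of $c_0$ all of whose snowflakes have free spaces without the AP. These results are derived in Section~\ref{s:Applications} from one criterion, which is proved in Section~\ref{s:Proof}. In Section~\ref{s:Scattered} we show that the theorem of \cite{ANPP} on the AP for scattered spaces has a converse, even within the class of snowflakes.

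Two ingredients are borrowed. The linear relations we use are a variant of Szankowski's construction of a subspace of $\ell_1$ without the AP \cite{Szankowski} (see also \cite[Section 1.g]{LT2}), which in turn builds on the work of Enflo \cite{Enflo} and Davie \cite{Davie}. The idea of transferring them to a free space by differentiating a measure is that of \cite{GK,GO}.

\subsection{Notation}

All Banach spaces are real. We use Grothendieck's criterion \cite[Theorem 1.e.4]{LT1}: a Banach space $X$ fails the AP if and only if there are sequences $(x_i)\subset X$ and $(x_i^*)\subset X^*$ with
\begin{equation}\label{eq:Grothendieck}
\sum_i\norm{x_i^*}\norm{x_i}<\infty,\qquad
\sum_i x_i^*(x)x_i=0\ \text{ for all }x\in X,\qquad
\sum_i x_i^*(x_i)\neq0 .
\end{equation}
The isometric type of $\Free(M)$ does not depend on the base point, so we choose it as convenient.

Let $\Tree_n=\set{0,1}^n$ be the set of binary words of length $n\geq0$, let $\Tree_{-1}=\emptyset$, and let $\Tree=\bigcup_n\Tree_n$. We equip $\Omega=\R^\Tree$ with the product topology and denote its unit vectors by $e_t$. For $c\in\Omega$, the vector $c^{(n)}$ agrees with $c$ on $\Tree_n$ and vanishes elsewhere. If $f\in\Omega$ is finitely supported, then $\abs{f}$ is its Euclidean norm, and we also regard $f$ as the functional $f(c)=\sum_t f_tc_t$. A \emph{Euclidean seminorm} on $\Omega$ is one of the form $c\mapsto\abs{Lc}$, where $L$ is a linear map into some $\R^N$.

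\section{A trace obstruction and applications}\label{s:Applications}

We first record the linear algebra that we need.

\begin{proposition}\label{prop:System}
For every $n\geq0$ there are a number $m_n\in[2^{(n-9)/8},2^{n/8}]$, a finite sum $p_n$ of Euclidean seminorms on $\Omega$, and vectors $f_i,v_i\in\Omega$ indexed by a set $I_n$ of cardinality $2^{n+1}$, with the following properties. Here the sets $I_n$ are disjoint, and $q_n(c)=\max_{i\in I_n}\abs{f_i(c)}$.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} For $i\in I_n$, the vectors $f_i,v_i$ are supported in $\Tree_{n-1}\cup\Tree_n$, and $\abs{f_i},\abs{v_i}\leq\sqrt2$.
\item\label{S2} $m_n^{1/2}q_n(c)\leq p_n(c)\leq3\cdot2^{9n/16}q_n(c)$ and $|c^{(n)}|\leq2^{n/2}q_n(c)$ for all $c\in\Omega$.
\item\label{S3} $p_k(v_i)\leq10$ for all $k$ and $i$.
\item\label{S4} $\sum_{n=0}^N2^{-n}\sum_{i\in I_n}f_i(c)v_i=2^{1-N}c^{(N)}$ for all $c\in\Omega$ and $N\geq0$.
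\item\label{S5} $f_i(v_i)=1$ if $i\in I_0$, and $f_i(v_i)=0$ otherwise.
\end{enumerate}
\end{proposition}

By \ref{S1} and \ref{S2}, the seminorms $p_n$ and $q_n$ depend only on the coordinates in $\Tree_{n-1}\cup\Tree_n$.

\begin{definition}\label{def:K}
Let $\eta_n=4^{-n}/200$ and
\begin{align*}
K&=\set{c\in\Omega: q_n(c)\leq12(n+1)\text{ for all }n},\\
\Delta&=\set{c\in K: c_t\in\eta_n\mathbb{Z}\text{ for all $n$ and all }t\in\Tree_n}.
\end{align*}
We say that $c,c'\in\Delta$ are \emph{$n$-close} if $p_k(c-c')\leq11$ for $\abs{k-n}\leq1$ and $p_k(c-c')=0$ for all other $k$.
\end{definition}

By \ref{S2} each coordinate is bounded on $K$. Hence $K$ is a compact convex subset of $\Omega$, and $\Delta$ is a closed subset of a product of finite sets. All our examples come from the next criterion.

\begin{theorem}\label{thm:Main}
Let $M$ be a metric space, let $j\colon\Delta\to M$ be continuous, and let $r\colon M\to\Omega$ satisfy $r\circ j=\mathrm{Id}_\Delta$ and $\sup_nq_n(r(x))/(n+1)^2<\infty$ for every $x\in M$. Suppose that there are numbers $L_n,\ep_n\geq0$ such that
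\begin{itemize}
\item $q_n(r(x)-r(y))\leq L_n\,d(x,y)$ for all $x,y\in M$,
\item $d(j(c),j(c'))\leq\ep_n$ whenever $c,c'\in\Delta$ are $n$-close, and
\item $\sum_nL_n\ep_n<\infty$.
\end{itemize}
Then $\Free(M)$ fails the AP. Moreover, with $j(0)$ as the base point, every closed subspace of $\Lip_0(M)$ that contains all the functions $f_i\circ r$ fails the AP.
\end{theorem}

The proofs of Proposition~\ref{prop:System} and Theorem~\ref{thm:Main} occupy Section~\ref{s:Proof}. We turn first to the applications.

\subsection{H\"older spaces on a compact subset of \texorpdfstring{$\ell_1$}{l1}}

Put
\[
\norm{c}=\sum_n2^{-n}p_n(c),\qquad d_n(c,c')=2^{-n}p_n(c-c').
\]
The normed space $X=\set{c\in\Omega:\norm{c}<\infty}$ is isometric to a subspace of an $\ell_1$-sum of finite-dimensional Euclidean spaces, so it is isomorphic to a subspace of $\ell_1$. By \ref{S2},
\begin{equation}\label{eq:Diameter}
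d_n(c,c')\leq72(n+1)2^{-7n/16}\qquad(c,c'\in K).
\end{equation}
Therefore $\sum_nd_n^\alpha$ converges uniformly on $K\times K$ for every $\alpha>0$. In particular $K\subset X$, and the norm induces the product topology on $K$.

\begin{lemma}\label{lm:Sandwich}
Let $0<\alpha\leq1$ and $A>0$. Let $j\colon\Delta\to M$ and $r\colon M\to K$ satisfy $r\circ j=\mathrm{Id}_\Delta$ and
\[
d(j(c),j(c'))\leq A\sum_nd_n(c,c')^\alpha,\qquad
\sup_nd_n(r(x),r(y))^\alpha\leq A\,d(x,y)
\]
for all $c,c'\in\Delta$ and $x,y\in M$. Then the hypotheses of Theorem~\ref{thm:Main} hold.
\end{lemma}

\begin{proof}
The map $j$ is continuous by \eqref{eq:Diameter}, and the growth condition on $r$ holds because $r(M)\subset K$. We may take $\ep_n=3A(22\cdot2^{-n})^\alpha$. For $c,c'\in K$, Definition~\ref{def:K} and \ref{S2} give
\begin{align*}
q_n(c-c')&\leq\min\set{24(n+1),\ m_n^{-1/2}2^nd_n(c,c')}\\
&\leq\big(24(n+1)\big)^{1-\alpha}\big(m_n^{-1/2}2^nd_n(c,c')\big)^\alpha .
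\end{align*}
So we may take $L_n=24A(n+1)m_n^{-\alpha/2}2^{n\alpha}$. Then $L_n\ep_n$ is at most a constant multiple of $(n+1)2^{-\alpha n/16}$, which is summable.
\end{proof}

\begin{corollary}\label{c:Holder}
There is a compact convex subset $K$ of $\ell_1$ such that, for every $0<\alpha<1$, the spaces $\Free(K^\alpha)$, $\lip_0(K^\alpha)$ and $\Lip_0(K^\alpha)$ fail the AP. The same is true for a totally disconnected compact subset of $K$.
\end{corollary}

\begin{proof}
Let $M$ be $K$ or $\Delta$, with the metric $\norm{c-c'}^\alpha$, and let $j$ and $r$ be the inclusions. Since
\[
\sup_nd_n(c,c')^\alpha\leq\norm{c-c'}^\alpha\leq\sum_nd_n(c,c')^\alpha,
\]
Lemma~\ref{lm:Sandwich} applies. Each $f_i$ is Lipschitz for the norm, so it belongs to the little H\"older space. Theorem~\ref{thm:Main} now gives the conclusion for $K$ and $\Delta$ as subsets of $X$. An isomorphic embedding of $X$ into $\ell_1$ does not change the isomorphism class of any of the three spaces.
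\end{proof}

In particular, a little H\"older space on a compact metric space need not have a Schauder basis, and a free space that is a separable dual with the Schur property need not have the AP.

\subsection{Compact subsets of arbitrary Banach spaces}

Free spaces over subsets of finite-dimensional normed spaces have the bounded AP \cite{LP}. The next result shows that this characterizes finite dimension.

\begin{corollary}\label{c:EveryBanach}
Every infinite-dimensional Banach space $Y$ contains a compact, totally disconnected, purely $1$-unrectifiable set $M$ such that $\Free(M)$ fails the AP.
\end{corollary}

\begin{proof}
The pseudometric $d_n$ distinguishes only finitely many classes of points of $\Delta$. It embeds isometrically into $L_1$, because Euclidean norms do. Hence $d_n^{1/2}$ embeds isometrically into a finite-dimensional Euclidean space. By Dvoretzky's theorem and Mazur's construction of basic sequences, there are finite-dimensional subspaces $Y_n\subset Y$ and maps $j_n\colon\Delta\to Y_n$ such that $j_n(0)=0$,
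\[
d_n(c,c')^{1/2}\leq\norm{j_n(c)-j_n(c')}\leq2d_n(c,c')^{1/2},
\]
and $\|\sum_{n\leq N}y_n\|\leq2\|\sum_{n\leq N'}y_n\|$ whenever $y_n\in Y_n$ and $N\leq N'$. By \eqref{eq:Diameter} the series $j=\sum_nj_n$ converges uniformly, and
\[
\tfrac14\sup_nd_n(c,c')^{1/2}\leq\norm{j(c)-j(c')}\leq2\sum_nd_n(c,c')^{1/2}.
\]
So $j$ is a homeomorphism onto $M=j(\Delta)$, and Lemma~\ref{lm:Sandwich} applies with $\alpha=\frac12$ and $r=j^{-1}$.

For $N\geq0$ and $y^*\in B_{Y^*}$, the function $j(c)\mapsto y^*(\sum_{n\leq N}j_n(c))$ is $2$-Lipschitz and locally constant on $M$. For any two points of $M$, one of these functions has an increment of at least half their distance. Thus the locally flat Lipschitz functions separate the points of $M$ uniformly. For compact spaces this is equivalent to pure $1$-unrectifiability \cite[Theorem A]{AGPP}.
\end{proof}

By \cite[Theorems B and C]{AGPP}, these spaces $\Free(M)$ are again separable duals with the Schur property. Taking $Y=\ell_2$, we get a compact subset of Hilbert space whose free space fails the AP, although $\Free(\ell_2)$ has the metric AP \cite{GK}.

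\subsection{Snowflakes of a Banach space and other gauges}

By a \emph{gauge} we mean a continuous, increasing, subadditive function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes only at $0$.

\begin{corollary}\label{c:Gauges}
There is a closed subspace $Y$ of $c_0$ such that $\Free(Y,\omega(\norm{x-y}))$ fails the AP for every gauge $\omega$ with $\sum_nn^2\omega(2^{-n})<\infty$. In particular, $\Free(Y^\alpha)$ fails the AP for every $0<\alpha<1$.
\end{corollary}

\begin{proof}
Let $Y$ be the space of all $c\in\Omega$ with $q_n(c)/(n+1)^2\to0$, with the norm $\norm{c}_Y=\sup_nq_n(c)/(n+1)^2$. By \ref{S2} it is complete, and it is isometric to a subspace of $c_0$. We have $K\subset12B_Y$, and the inclusion $j\colon\Delta\to Y$ is continuous. Let $r$ be the radial retraction of $Y$ onto $12B_Y$, which is $2$-Lipschitz. Subadditivity gives $\min\set{t,1}\leq2\omega(t)/\omega(1)$, so
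\[
q_n(r(x)-r(y))\leq24(n+1)^2\min\set{\norm{x-y}_Y,1}\leq\frac{48(n+1)^2}{\omega(1)}\,\omega(\norm{x-y}_Y).
\]
If $c,c'$ are $n$-close, then $\norm{c-c'}_Y\leq11\cdot2^{(10-n)/16}\leq17\cdot2^{-n/16}$ by \ref{S2}. So we may take $\ep_n=17\omega(2^{-n/16})$. The hypothesis on $\omega$ implies that $\sum_n(n+1)^2\omega(2^{-n/16})<\infty$, and Theorem~\ref{thm:Main} applies.
\end{proof}

The same proof works for the compact set $K\subset Y$. The corollary covers gauges that decay as slowly as $\abs{\log t}^{-4}$. We do not know whether every gauge admits a counterexample.

\section{Proof of Theorem~\ref{thm:Main}}\label{s:Proof}

We begin with the linear system.

\begin{proof}[Proof of Proposition~\ref{prop:System}]
Let $t^-$ denote the word $t$ with its last letter removed. When $t$ is the empty word, we interpret $c_{t^-}$ and $e_{t^-}$ as $0$. Let $\Gamma_n=\Tree_n\times\set{-1,1}$. For $c\in\Omega$ and $\gamma=(t,\sigma)\in\Gamma_n$ define
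\[
(Uc)(\gamma)=\sigma c_t+c_{t^-},\qquad b_\gamma=\sigma e_t-e_{t^-}.
\]

The \emph{colour} of $(t,\sigma)\in\Gamma_n$ is the triple formed by the parity of $n$, the last letter of $t$ (taken to be $0$ if $n=0$), and $\sigma$. We number the colours $1,\ldots,8$. Let $k_n=\max\set{0,\lfloor(n-2)/8\rfloor}$ and $m_n=2^{k_n}$. For a colour $\tau$ put
\[
D(n,\tau)=\set{\tau+8l:0\leq l<k_n}\subset\set{1,\ldots,n-2}.
\]
Two elements of $\Gamma_n$ of the same colour $\tau$ belong to the same \emph{block} if their words agree at all positions in $D(n,\tau)$. They belong to the same \emph{bundle} if their words agree at all positions outside $D(n,\tau)$. Thus $\Gamma_n$ is partitioned into at most $4m_n$ blocks. It is also partitioned into bundles, and each bundle consists of $m_n$ elements lying in distinct blocks. Set
\[
p_n(c)=\sum_{G}\Big(\sum_{\gamma\in G}(Uc)(\gamma)^2\Big)^{1/2},
\]
where $G$ runs over the blocks of $\Gamma_n$.

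On each bundle $B\subset\Gamma_n$ fix $m_n$ mutually orthogonal functions $\theta\colon B\to\set{-1,1}$, for instance the Walsh functions. Let $I_n$ be the set of all these pairs $i=(B,\theta)$, so that $\#I_n=\#\Gamma_n=2^{n+1}$. Define
\[
f_i(c)=m_n^{-1/2}\sum_{\gamma\in B}\theta(\gamma)(Uc)(\gamma),\qquad
v_i=m_n^{-1/2}\sum_{\gamma\in B}\theta(\gamma)b_\gamma .
\]
Within a bundle the words $t$ are distinct, and if $n\geq1$ so are the words $t^-$. This gives \ref{S1}. By orthogonality,
\begin{align}
\sum_{i\in I_n}f_i(c)^2&=\sum_{\gamma\in\Gamma_n}(Uc)(\gamma)^2=2\sum_{t\in\Tree_n}(c_t^2+c_{t^-}^2),\label{eq:Parseval}\\
\sum_{i\in I_n}f_i(c)v_i&=\sum_{\gamma\in\Gamma_n}(Uc)(\gamma)b_\gamma=2c^{(n)}-4c^{(n-1)},\label{eq:Telescope}
\end{align}
where $c^{(-1)}=0$. Multiplying \eqref{eq:Telescope} by $2^{-n}$ and summing over $n$ yields \ref{S4}.

A bundle meets each block at most once, so $q_n\leq m_n^{-1/2}p_n$. The Cauchy--Schwarz inequality and \eqref{eq:Parseval} give $p_n\leq(4m_n)^{1/2}2^{(n+1)/2}q_n\leq3\cdot2^{9n/16}q_n$. Also $2|c^{(n)}|^2\leq2^{n+1}q_n(c)^2$ by \eqref{eq:Parseval}. This proves \ref{S2}.

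It remains to prove \ref{S3} and \ref{S5}. If $i\in I_0$, then $f_i(v_i)=1$ and $Uv_i$ has six nonzero entries, all of modulus $1$. So let $n\geq1$ and $\gamma=(t,\sigma)\in\Gamma_n$, and let $t'$ be the word $t$ with its last letter changed. The function $Ub_\gamma$ vanishes at $\gamma$, and its nonzero values are
\begin{align*}
&-2\ \text{ at }(t,-\sigma), &&-1\ \text{ at }(t',\pm1),\\
&\mp1\ \text{ at }(t^-,\pm1), &&\ \ \sigma\ \text{ at }(t0,\pm1)\text{ and }(t1,\pm1).
\end{align*}
None of these nine points has the colour of $\gamma$.

Now let $\gamma$ run through a bundle $B\subset\Gamma_n$ of colour $\tau$, and follow one of the nine points. Its word changes only at positions in $D(n,\tau)\subset\set{1,\ldots,n-2}$. Hence it runs through $m_n$ distinct elements of one set $\Gamma_{n'}$, all of one colour $\tau'\neq\tau$, and the value attached to it stays constant. Since $D(n',\tau')$ is disjoint from $D(n,\tau)$, these elements lie in a single block. Therefore, for $i=(B,\theta)$, the function $Uv_i$ is a sum of nine functions, each supported in a single block of colour different from $\tau$. One of them has Euclidean norm $2$ and the other eight have Euclidean norm $1$. It follows that $\sum_kp_k(v_i)\leq10$, and that $Uv_i$ vanishes on $B$, so $f_i(v_i)=0$.
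\end{proof}

The next lemma is the cut-off step. Let $\Prob$ be the measure on $\Omega$ under which the coordinates are independent standard Gaussian variables, and let $\E$ denote its expectation. Put $R_n=4(n+1)$ and
\[
K_0=\set{c\in\Omega:q_n(c)\leq2R_n\text{ for all }n}.
\]
As in the proof of \cite[Theorem 3.2]{ANPP}, we multiply by an infinite product of cut-offs. We apply it to the measure before differentiating, which keeps the integration by parts exact.

\begin{lemma}\label{lm:Reduction}
There are a Borel function $\chi\colon\Omega\to[0,1]$ with $\E\chi\geq\frac12$ and a linear map $h\mapsto\rho_h$, from the finitely supported vectors of $\Omega$ to the Borel functions on $\Omega$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The functions $\chi$ and $\rho_h$ vanish outside $K_0$, and $\E\abs{\rho_h}\leq2\abs{h}$.
\item If $H\colon\Omega\to\R$ is bounded and Borel, and $\abs{H(c+\lambda h)-H(c)}\leq\ep$ for all $c\in K_0$ and $\lambda\in[0,1]$, then $\abs{\E[H\rho_h]}\leq(1+2\abs{h})\ep$.
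\item $\E[f\rho_h]=f(h)\,\E\chi$ for every finitely supported $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $C^1$ function $\varphi\colon\R\to[0,1]$ with $\varphi=1$ on $[-1,1]$, $\varphi=0$ outside $(-2,2)$, and $\abs{\varphi'}\leq2$. Define
\[
\chi(c)=\prod_{n}\prod_{i\in I_n}\varphi\big(f_i(c)/R_n\big).
\]
By \ref{S1} each $f_i$ is a centred Gaussian variable of variance at most $2$. Hence
\begin{equation}\label{eq:Tail}
\sum_n\sum_{i\in I_n}\Prob(\abs{f_i}>R_n)\leq\sum_n2^{n+2}e^{-4(n+1)^2}<\tfrac12,
\end{equation}
and so $\E\chi\geq\frac12$.

If $h$ is finitely supported, then $f_i(h)\neq0$ for only finitely many $i$. Thus $\chi$ is $C^1$ along every line in direction $h$. Its directional derivative $\partial_h\chi$ is given by the product rule, so it is bounded, linear in $h$, and zero outside $K_0$. Moreover
\[
\abs{\partial_h\chi(c)}\leq\sum_n\sum_{i\in I_n}\frac{2\abs{f_i(h)}}{R_n}\,\mathbf{1}_{\{\abs{f_i(c)}>R_n\}} .
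\]
Since $\abs{f_i(h)}\leq\sqrt2\abs{h}$ and $R_n\geq4$, \eqref{eq:Tail} gives $\E\abs{\partial_h\chi}\leq\abs{h}$. Therefore
\[
\rho_h(c)=h(c)\chi(c)-\partial_h\chi(c)
\]
is linear in $h$ and satisfies (i).

We claim that, for every bounded Borel function $H$,
\begin{equation}\label{eq:Parts}
\E\big[(H(c+h)-H(c))\chi(c)\big]=\int_0^1\E\big[H(c+\lambda h)\rho_h(c)\big]\,d\lambda .
\end{equation}
We may assume $h\neq0$. Write $c=a+\xi h$ with $\xi=h(c)/\abs{h}^2$. Then $a$ and $\xi$ are independent, and $\xi$ has a density $g(s)$ proportional to $\exp(-\abs{h}^2s^2/2)$. For fixed $a$, the function $u(s)=\chi(a+sh)g(s)$ is $C^1$, and $-u'(s)=\rho_h(a+sh)g(s)$ is integrable. Writing $\widetilde H(s)=H(a+sh)$, we get
\begin{align*}
\int_\R\big(\widetilde H(s+1)-\widetilde H(s)\big)u(s)\,ds
&=\int_\R\widetilde H(s)\big(u(s-1)-u(s)\big)\,ds\\
&=-\int_0^1\!\!\int_\R\widetilde H(s+\lambda)u'(s)\,ds\,d\lambda .
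\end{align*}
Integrating over $a$ proves \eqref{eq:Parts}.

Taking $H=1$ in \eqref{eq:Parts} gives $\E\rho_h=0$. We can also rewrite \eqref{eq:Parts} as
\begin{align*}
\E[H\rho_h]={}&\E\big[(H(c+h)-H(c))\chi(c)\big]\\
&-\int_0^1\E\big[(H(c+\lambda h)-H(c))\rho_h(c)\big]\,d\lambda .
\end{align*}
Together with (i), this proves (ii). For (iii), apply the same formula to a bounded Borel function that agrees with $f$ on the compact set $K_0+[0,1]h$, and use $\E\rho_h=0$.
\end{proof}

The cut-offs are what allows small exponents. If we used a product measure on a cube instead, the functionals $f_i$, $i\in I_n$, would oscillate by about $m_n^{1/2}$ on its support, rather than by $O(n)$. The computation in Lemma~\ref{lm:Sandwich} would then converge only for $\alpha>\frac12$.

Next we pass from $K_0$ to $\Delta$. Define the Borel map $\pi\colon\Omega\to\Omega$ by
\[
\pi(c)_t=\eta_n\lfloor c_t/\eta_n\rfloor\qquad(t\in\Tree_n).
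\]

\begin{lemma}\label{lm:Rounding}
For all $c\in\Omega$ and $n\geq0$ we have $q_n(\pi(c)-c)\leq2^{-n}/40$. If $c\in K_0$, $i\in I_n$ and $\lambda\in[0,1]$, then $\pi(c)$ and $\pi(c+\lambda v_i)$ belong to $\Delta$ and are $n$-close.
\end{lemma}

\begin{proof}
Suppose that $w\in\Omega$ satisfies $\abs{w_t}\leq\eta_k$ for all $k$ and $t\in\Tree_k$. By \ref{S1} and \ref{S2},
\begin{equation}\label{eq:Small}
q_k(w)\leq\frac{\sqrt2\,(8^{-k}+8^{1-k})^{1/2}}{200}\leq\frac{2^{-k}}{40}
\quad\text{and}\quad p_k(w)\leq1
\end{equation}
for every $k$. Taking $w=\pi(c)-c$ proves the first assertion.

Now let $c\in K_0$. Since $q_k(v_i)\leq2$ by \ref{S1}, we have
\[
q_k(\pi(c+\lambda v_i))\leq2R_k+3\leq12(k+1).
\]
So $\pi(c+\lambda v_i)\in\Delta$, and the case $\lambda=0$ gives $\pi(c)\in\Delta$. Moreover $\pi(c+\lambda v_i)-\pi(c)=\lambda v_i+w$, where $w$ is as above and is supported in $\Tree_{n-1}\cup\Tree_n$. Thus $p_k(\lambda v_i+w)=0$ for $\abs{k-n}>1$. For the remaining $k$ we have $p_k(\lambda v_i+w)\leq11$ by \ref{S3} and \eqref{eq:Small}.
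\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We take $j(0)$ as the base point of $M$. For $i\in I_n$, the function $F_i=f_i\circ r$ belongs to $\Lip_0(M)$ and $\norm{F_i}_L\leq L_n$. The set $j(\Delta)$ is compact, so for finitely supported $h$ the Bochner integral
\[
Th=\int_{K_0}\delta\big(j(\pi(c))\big)\,\rho_h(c)\,d\Prob(c)
\]
defines an element of $\Free(M)$. The map $T$ is linear. By Lemma~\ref{lm:Reduction}(i) we have $\norm{Th}\leq2R\abs{h}$, where $R$ is the diameter of $j(\Delta)$. For $i\in I_n$ put
\[
\mu_i=2^{-n}Tv_i .
\]
We check that the families $(\mu_i)$ and $(F_i)$ satisfy the three conditions in \eqref{eq:Grothendieck}.

\emph{Summability.} Let $F\in\Lip_0(M)$ with $\norm{F}_L\leq1$. Define $H=F\circ j\circ\pi$ on $\pi^{-1}(\Delta)$ and $H=0$ elsewhere. If $i\in I_n$, then Lemma~\ref{lm:Rounding} gives $\abs{H(c+\lambda v_i)-H(c)}\leq\ep_n$ for $c\in K_0$ and $\lambda\in[0,1]$. By Lemma~\ref{lm:Reduction}(ii),
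\[
\abs{\duality{F,Tv_i}}=\abs{\E[H\rho_{v_i}]}\leq(1+2\sqrt2)\ep_n\leq4\ep_n .
\]
Hence $\norm{\mu_i}\leq4\cdot2^{-n}\ep_n$, and
\[
\sum_i\norm{F_i}_L\norm{\mu_i}\leq8\sum_nL_n\ep_n<\infty .
\]

\emph{The linear relations.} Let $x\in M$ and $c=r(x)$. By \ref{S4} and the linearity of $T$,
\[
\sum_{n=0}^N\sum_{i\in I_n}F_i(x)\mu_i=2^{1-N}Tc^{(N)} .
\]
By \ref{S2} this vector has norm at most $4R\,2^{-N/2}q_N(c)$, which tends to $0$ by the growth condition on $r$. So
\begin{equation}\label{eq:Relation}
\sum_iF_i(x)\mu_i=0\qquad(x\in M).
\end{equation}
The bounded operator $\mu\mapsto\sum_i\duality{F_i,\mu}\mu_i$ therefore vanishes on every $\delta(x)$, and hence on all of $\Free(M)$.

\emph{The trace.} Since $r\circ j=\mathrm{Id}_\Delta$, we have $\duality{F_i,Tv_i}=\E[f_i(\pi(c))\rho_{v_i}(c)]$. For $i\in I_n$, Lemma~\ref{lm:Reduction}(i),(iii) and Lemma~\ref{lm:Rounding} give
\[
\abs{\duality{F_i,Tv_i}-f_i(v_i)\,\E\chi}\leq\frac{2^{-n}}{40}\cdot2\sqrt2\leq\frac{3\cdot2^{-n}}{40}.
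\]
Using \ref{S5} and $\#I_n=2^{n+1}$, we conclude that
\[
\sum_i\duality{F_i,\mu_i}\geq2\,\E\chi-\sum_n\frac{6\cdot2^{-n}}{40}\geq1-\frac3{10}>0 .
\]
Thus $\Free(M)$ fails the AP.

Finally, let $E$ be a closed subspace of $\Lip_0(M)$ that contains all the $F_i$, and regard the $\mu_i$ as functionals on $E$. For $F\in E$, the series $\sum_i\duality{F,\mu_i}F_i$ converges in $E$, and its sum vanishes at every point of $M$ by \eqref{eq:Relation}. So \eqref{eq:Grothendieck} holds in $E$ with $x_i=F_i$ and $x_i^*=\mu_i$.
\end{proof}

\section{A remark about scattered spaces}\label{s:Scattered}

As a consequence of compact reduction, it is shown in \cite[Corollary 2.9]{ANPP} that $\Free(M)$ has the AP for every complete scattered metric space $M$. Those free spaces also have the Schur property, and so do the free spaces over all snowflakes \cite[Theorem 4.6]{Kalton04}. One might therefore hope to extend the result to further topological types by restricting attention to snowflake metrics. This is not possible.

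\begin{proposition}\label{prop:Scattered}
Let $Z$ be a completely metrizable space and let $0<\alpha<1$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z$ is scattered;
\item $\Free(Z,d)$ has the AP for every compatible complete metric $d$;
\item $\Free(Z,d^\alpha)$ has the AP for every compatible complete metric $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is the result just quoted. The implication (ii)$\Rightarrow$(iii) holds because $d^\alpha$ is compatible and complete whenever $d$ is.

Suppose that $Z$ is not scattered. Then it contains a Cantor set, and hence a homeomorphic copy of $\Delta$, which we identify with $\Delta$. By Dugundji's theorem \cite{Dugundji}, the identity of $\Delta$ extends to a continuous map $r$ from $Z$ into the convex set $K\subset X$. Fix a compatible complete metric $\varrho$ on $Z$ and put
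\[
d(x,y)=\min\set{\varrho(x,y),\ \varrho(x,\Delta)+\varrho(y,\Delta)}+\norm{r(x)-r(y)} .
\]
The first term is the pseudometric obtained by collapsing $\Delta$ to a point. So $d$ is a continuous metric on $Z$, and it coincides on $\Delta$ with the norm distance.

Let $(x_k)$ be a $d$-Cauchy sequence. Then $\varrho(x_k,\Delta)$ converges. If the limit is positive, then $(x_k)$ is $\varrho$-Cauchy. If the limit is zero, then $(x_k)$ has a $\varrho$-convergent subsequence because $\Delta$ is compact. Thus every $d$-Cauchy sequence has a subsequence that converges in $Z$. As $d$ is continuous, it follows that $d$ is complete and compatible.

Now Lemma~\ref{lm:Sandwich} applies to $M=(Z,d^\alpha)$, the inclusion $j\colon\Delta\to Z$, and $r$. By Theorem~\ref{thm:Main}, $\Free(Z,d^\alpha)$ fails the AP, so (iii) fails.
\end{proof}

\end{document}
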